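\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,physics}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\begin{document}
\title{All Optimized Measures of Bipartite Quantum Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which optimized entropic formulas measure correlation, and which are additive?
We answer both questions for all formulas that minimize a linear combination
of von Neumann entropies over the extensions of a bipartite state. Levin and
Smith found four cones of such formulas that cannot increase under local
operations, and asked whether others exist. We prove that, apart from other
ways of writing multiples of the mutual information, none do. We also prove
that a formula with a nontrivial optimization is additive exactly when its
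coefficients satisfy one linear equation and two linear inequalities. Together
these results list every additive optimized correlation measure.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{measure} of correlation should not grow when the parties act
locally. We call a function of bipartite states \emph{monotone} if it is
non-increasing under local channels, and \emph{additive} if
$E(\rho\otimes\sigma)=E(\rho)+E(\sigma)$ for all bipartite $\rho,\sigma$.
We study both properties for the functions
\begin{equation}
E_\alpha(\rho_{AB})=\inf_{\rho_{ABV}:\,\Tr_V\rho_{ABV}=\rho_{AB}}\
\sum_{\emptyset\ne\mathcal J\subseteq\{A,B,V\}}\alpha_{\mathcal J}S_{\mathcal J},
\qquad \alpha\in\mathbb R^7. \label{def}
\end{equation}
They include the entanglement of purification $E_P$ \cite{THLD} and the
squashed entanglement $E_{sq}$ \cite{CW}.

Without the optimization, the monotone formulas were classified in \cite{AS}.
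Levin and Smith \cite{LS} treated (\ref{def}). They considered two ways of
turning an extension of a state into an extension of the processed state, and
obtained four cones of monotones, which contain the additive measures $E_Q$ and
$E_R$. Their method was carried to more parties in \cite{DLS}. It gives
sufficient conditions only, since the infimum could be monotone for other
reasons, and \cite{LS} leaves open whether further monotones exist.

The situation for additivity is similar. Cross, Li and Smith \cite{CLS} found
the formulas whose additivity follows from a fixed rearrangement of
subsystems; see also \cite{LSSS}. That such an argument fails does not show
that a formula is non-additive. For $E_P$ itself, Chen and Winter \cite{ChW}
gave numerical evidence of non-additivity, and a proof using Werner states was
obtained only recently by Baghali Khanian and Negari \cite{KN}.\footnote{An
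earlier proof appears in \cite{KG}; it is disputed in \cite{KN}.}

Here we prove converses for all $\alpha\in\mathbb R^7$ with $E_\alpha$ finite.
Theorem~\ref{mono} shows that a monotone $E_\alpha$ either comes from one of the
four cones or is a multiple of the mutual information. Theorem~\ref{add} shows
that $E_\alpha$ is additive if and only if either the same extension (trivial
or purifying) is optimal for every state, or
\[
\alpha_V+\alpha_{AV}+\alpha_{BV}+\alpha_{ABV}=0,\qquad
\alpha_V\le0,\qquad \alpha_{ABV}\le 0 .
\]
The sufficiency statements are essentially those of \cite{LS,CLS}. The
necessity statements are new. They require lower bounds valid for extensions of
every dimension.

Section II collects the states on which we test (\ref{def}). Section III
classifies the monotones, postponing the hardest case to Section IV. Section V
classifies the additive formulas.

All systems are finite dimensional, with no bound on the dimension of $V$, and
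logarithms are natural. As in \cite{LS}, we write $S_A$, $S_{A|B}$, $I_{A:B}$
and $I_{A:B|V}$ for entropies and mutual informations. We write $h$ for the
binary entropy, $D$ for the relative entropy,
$F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$ for the fidelity, and
$q_+=\max\{q,0\}$. Superscripts on pure states denote marginals.

\section{Test states}

\subsection{Coefficients}

We purify every extension, so that from now on an extension is a pure state
$\psi$ on $ABVW$. Put $(v,w,p,q)=(\alpha_V,\alpha_{ABV},\alpha_{AV},\alpha_{BV})$
and
\[
g=vS_V+wS_W+pS_{AV}+qS_{BV},\qquad G(\rho)=\inf_\psi g(\psi),\qquad x=v+w+p+q .
\]
Then $E_\alpha=G+\alpha_AS_A+\alpha_BS_B+\alpha_{AB}S_{AB}$. For example, $E_P$
has $(v,w,p,q)=(0,0,1,0)$. Since $|S_{XV}-S_V|\le S_X$, the difference $g-xS_V$
is bounded for fixed $\rho$. Thus $E_\alpha$ is finite exactly when $x\ge0$. We
call $\alpha$ \emph{balanced} if $x=0$.

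Exchanging $V$ and $W$ swaps $v$ with $w$ and $p$ with $q$. Exchanging $A$ and
$B$ swaps $p$ with $q$. We therefore assume throughout that
\begin{equation}
x\ge0,\qquad v\ge w,\qquad p\ge q. \label{order}
\end{equation}
Define
\[
\kappa_A=\min\{v+q,\ w+p\},\qquad \kappa_B=w+q .
\]
We call $\alpha$ \emph{split} if $v+q<w+p$. We call it \emph{trivial} if it is
not split, $v\ge0$, and $v-w+p+q\ge0$.

\begin{lemma}\label{triv}
If $\alpha$ is trivial, then $G=pS_A+qS_B+wS_{AB}$.
\end{lemma}
\begin{proof}
This is the value of $g$ when $V$ is trivial. Put $\beta=(v-w+p+q)/2$. Since
$2S_V=I_{V:AB}+I_{V:W}$, any extension exceeds that value by
\[
\tfrac x2 I_{V:W}+\beta I_{V:AB}-pI_{V:A}-qI_{V:B}.
\]
Triviality says that $\beta\ge p_+$ and $\beta+x/2\ge p+q$. For $q\le0$ the
expression is therefore non-negative. For $q>0$ put $m=\min\{q,x/2\}$. Weak
monotonicity gives $I_{V:A}+I_{V:B}\le2S_V$, so
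$pI_{V:A}+qI_{V:B}\le(p+q-m)I_{V:AB}+mI_{V:W}$. Finally, $p+q-m\le\beta$.
\end{proof}

\subsection{Local noise}

If $v'\ge w'$ and $v'+w'=x$, then $0\le I_{V:W}\le2S_V$ gives
\begin{equation}
v'S_V+w'S_W=w'S_{AB}+(v'-w')S_V+w'I_{V:W}
\ \ge\ w'S_{AB}+\min\{x,v'-w'\}S_V . \label{two}
\end{equation}
So trivial $V$ minimizes the left side. If $v'\le w'$, the same holds with $V$
and $W$ exchanged.

Let $\rho=\phi\otimes\tau$, with $\phi$ pure and $\tau$ held by one party. Then
\begin{equation}
g=(p+q)S(\phi^B)+\begin{cases}(v+q)S_V+(w+p)S_W&\text{if $A$ holds }\tau,\\
(v+p)S_V+(w+q)S_W&\text{if $B$ holds }\tau.\end{cases}\label{noise}
\end{equation}
Hence $\tau$ contributes $\kappa_AS(\tau)$ or $\kappa_BS(\tau)$ to $G$.

\begin{lemma}\label{prod}
Suppose that $\alpha$ is not trivial and that $G=(\kappa_A+\kappa_B)\ln3$ on the
maximally mixed state of two qutrits. Then either $\alpha$ is split and $p\ge0$,
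or $\alpha$ is not split and $v<0$.
\end{lemma}
\begin{proof}
The extension $\frac13\sum_{i,j\in\mathbb Z_3}\ket{i,j,i+j,i+2j}$ has
$g=(v+w+2p+2q)\ln3$. Comparing with $G$ gives $p\ge0$ if $\alpha$ is split, and
$v-w+p+q\ge0$ otherwise.
\end{proof}

\subsection{States of rank two}

Let $\rho=\sum_{z=0,1}\pi_z\dyad{u_z}$ with $u_0,u_1$ orthonormal. Its
extensions are $\sum_z\sqrt{\pi_z}\ket{u_z}\ket{\phi_z}_{VW}$ with
$\phi_0,\phi_1$ orthonormal. The \emph{trivial}, \emph{purifying} and
\emph{copying} extensions have $\phi_z=\ket{0,z}$, $\ket{z,0}$ and $\ket{z,z}$,
respectively. For weights $r\in\mathbb R_+^2$ with sum $|r|$, set
\[
S_V(r)=|r|\,S\Big(\sum_z\tfrac{r_z}{|r|}\phi_z^V\Big),\quad
H(r)=|r|\,h\big(\tfrac{r_0}{|r|}\big),\quad
\bar S(r)=\sum_zr_zS(\phi_z^V),\quad \chi_V=S_V-\bar S,
\]
and likewise for $W$. Weights are multiplied componentwise, and
$\bar\lambda=1-\lambda$.

The \emph{erasure state}\footnote{Erasure with an input-dependent probability
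was used to study coherent information in \cite{Fil}.} has
$\ket{u_z}=\sqrt{\lambda_z}\ket{z,e}+\sqrt{\bar\lambda_z}\ket{e,z}$. The
marginal on $AV$ has two blocks, with the spectra of
$\sum\pi_z\lambda_z\phi_z^W$ and $\sum\pi_z\bar\lambda_z\phi_z^V$. The marginal
on $BV$ is similar. Hence
\begin{gather}
g=(p+q)h(|\lambda\pi|)+\cV[S_V]+\cW[S_W],\label{eras}\\
\cV[f]=vf(\pi)+pf(\bar\lambda\pi)+qf(\lambda\pi),\qquad
\cW[f]=wf(\pi)+pf(\lambda\pi)+qf(\bar\lambda\pi).\nonumber
\end{gather}
For $\lambda_0=\lambda_1=\lambda$ this is a constant plus $v'S_V+w'S_W$, where
$v'+w'=x$ and $v'-w'=v-w+(1-2\lambda)(p-q)$. If $\alpha$ is split, then
$v'=w'$ at some $\lambda_c\in[\frac12,1)$. By (\ref{two}), the purifying
extension is optimal for $\lambda>\lambda_c$.

The \emph{copy state} has
$\ket{u_z}=\sqrt{\bar\mu_z}\ket{z,z}+\sqrt{\mu_z}\ket{z',e}$, where
$\ket0,\ket1,\ket{0'},\ket{1'}$ are orthonormal on $A$. Its marginals on $AV$
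and $BV$ both have blocks $\pi_z\bar\mu_z\phi_z^V$. The remaining block has the
spectrum of $\sum\pi_z\mu_z\phi^W_z$ on $AV$, and of $\sum\pi_z\mu_z\phi^V_z$ on
$BV$. Up to a term independent of the extension,
\begin{gather}
g=x\bar S(\pi)+\cV'[\chi_V]+\cW'[\chi_W],\label{copy}\\
\cV'[f]=vf(\pi)+qf(\mu\pi),\qquad \cW'[f]=wf(\pi)+pf(\mu\pi).\nonumber
\end{gather}

\subsection{Labelled states}

Suppose that $A$ holds a classical label, $\rho=\sum_k\pi_k\dyad k\otimes\rho_k$.
Every extension has the form $\sum_k\sqrt{\pi_k}\ket k\ket{\psi_k}$, where
$\psi_k$ extends $\rho_k$. Conversely, any extensions $\psi_k$ with mutually
orthogonal marginals on $VW$ can be combined in this way. Let $\chi_X$ be the
Holevo information of $\{\pi_k,\psi_k^X\}$. Since $S_{AV}=S_{BW}$,
\begin{equation}
g=\sum_k\pi_kg(\psi_k)+v\chi_V+w\chi_W+p\chi_{BW}+q\chi_{BV}.\label{label}
\end{equation}
If $B$ holds the label, the last two terms become $p\chi_{AV}+q\chi_{AW}$.

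We will use the Taylor formula, valid for traceless Hermitian $\Delta$,
\begin{equation}
D(\sigma+\Delta\|\sigma)=\int_0^1(1-s)\gamma_{\sigma+s\Delta}(\Delta)\,ds,\qquad
\gamma_\sigma(\Delta)=\int_0^\infty\Tr\big[\Delta(\sigma+s)^{-1}\big]^2ds
=\sum_{k,l}\frac{|\Delta_{kl}|^2}{L(\sigma_k,\sigma_l)}.\label{bkm}
\end{equation}
Here $L$ is the logarithmic mean, and the sum is in an eigenbasis of $\sigma$.
The form $\gamma_\sigma$ is decreasing and homogeneous of degree $-1$ in
$\sigma$.

\begin{lemma}\label{near}
Let $Z$ be a uniform bit. Given $Z=z$, let $XY$ be in the state
$\dyad{a_z}\otimes\sigma_z$, where $\braket{a_0}{a_1}=\delta\in[0,\frac12]$.
Then $S_{Z|XY}\le\delta S_{Z|Y}$. Moreover,
\[
S_{Z|XY}=\tfrac12\delta^2(1+O(\delta))\,\Phi,\qquad\text{where}\quad
1-\|\sqrt{\sigma_0}-\sqrt{\sigma_1}\|_2^2\le\Phi\le F(\sigma_0,\sigma_1),
\]
and the implied constant is absolute.
\end{lemma}
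\begin{proof}
The average state has the same nonzero spectrum as
\[
\Gamma_\delta=\frac12\begin{pmatrix}\sigma_0&\delta\sqrt{\sigma_0}\sqrt{\sigma_1}\\
\delta\sqrt{\sigma_1}\sqrt{\sigma_0}&\sigma_1\end{pmatrix}.
\]
So $S_{Z|XY}=S(\Gamma_0)-S(\Gamma_\delta)=D(\Gamma_\delta\|\Gamma_0)$, and
convexity in $\delta$ gives the first claim. For $0\le s\le1$ we have
$(1-\delta)\Gamma_0\le\Gamma_{s\delta}\le(1+\delta)\Gamma_0$. Hence (\ref{bkm})
gives the second claim with
$\Phi=\sum|\braket{k}{l}|^2\mu_k\nu_l/L(\mu_k,\nu_l)$, where $(\mu_k,\ket k)$
and $(\nu_l,\ket l)$ are the eigenpairs of $\sigma_0$ and $\sigma_1$. The bounds
on $\Phi$ follow from
\[
\frac{\mu+\nu}2-(\sqrt\mu-\sqrt\nu)^2\le\frac{2\mu\nu}{\mu+\nu}
\le\frac{\mu\nu}{L(\mu,\nu)}\le\sqrt{\mu\nu}.\qedhere
\]
\end{proof}

\section{Monotones}

\subsection{The classification}

\begin{theorem}\label{mono}
Under (\ref{order}), $E_\alpha$ is monotone if and only if it has the form
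\begin{equation}
E_\alpha=G-\kappa_AS_A-\kappa_BS_B+tI_{A:B}\label{normal}
\end{equation}
and one of the following holds.
\begin{enumerate}
\item $\alpha$ is trivial and $t\ge w$. In this case $E_\alpha=(t-w)I_{A:B}$.
\item $v\le0$, $\kappa_A\le0$ and $t\ge t_0$, where $t_0=v+q_+$ if $\alpha$ is
split and $t_0=w+p$ otherwise.
\end{enumerate}
In case 2, $\alpha$ lies in the 10-cone of \cite{LS} if it is split, and in the
00-cone otherwise.
\end{theorem}

The proof occupies this section and the next. For trivial $\alpha$,
Lemma~\ref{triv} turns (\ref{normal}) into $(t-w)I_{A:B}$, which is monotone
exactly when $t\ge w$.

For sufficiency in case 2 we follow \cite{LS}. It is enough to consider partial
traces. Suppose $\kappa_A=v+q$, and discard $A_2$ from $A=A_1A_2$ by moving it
into $V$. The objective of (\ref{normal}) drops by
\begin{multline*}
(t-v)I_{A_2:B|A_1}-vI_{A_2:W|A_1B}-qI_{A_2:W|A_1}\\
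=(t-v-q)I_{A_2:B|A_1}-(v+q)I_{A_2:W|A_1B}+qI_{A_2:B|A_1W}.
\end{multline*}
If $v\le0$, $v+q\le0$ and $t\ge v+q_+$, then one of these two forms is a sum of
non-negative terms. If instead $\kappa_A=w+p$, we move $A_2$ into $W$, which
replaces $(v,q)$ by $(w,p)$. Moving a part of $B$ into $W$ replaces $(v,q)$ by
$(w,q)$. In case 2 we have $w\le0$, $w+q\le\kappa_A\le0$, $p\ge0$ and
$t_0\ge w+q_+$, so all the required conditions hold. These are the
rearrangements that define the cones of \cite{LS}.

Now suppose that $E_\alpha$ is monotone. Appending a local mixed state is
locally reversible, so it cannot change $E_\alpha$. By (\ref{noise}), this forces
$\alpha_A+\alpha_{AB}=-\kappa_A$ and $\alpha_B+\alpha_{AB}=-\kappa_B$. That is
(\ref{normal}) with $t=-\alpha_{AB}$. Also, $E_\alpha$ vanishes on product
states, so Lemma~\ref{prod} applies. It remains to prove the three inequalities
of case 2 for nontrivial $\alpha$.

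\subsection{Unbalanced formulas}

The idea is to append noise that depends on a classical label. This changes no
correlations, but it forces $V$ or $W$ to learn the label.

\begin{lemma}\label{unbal}
If $E_\alpha$ is monotone, $\alpha$ is not trivial, and $x>0$, then $v\le0$ and
$\kappa_A\le0$.
\end{lemma}
\begin{proof}
For a state with a binary label at $A$, put
$\mathrm{ex}(\rho)=G(\rho)-\sum_k\pi_kG(\rho_k)$. Form $\rho'$ by appending to
$A$ a $d$-dimensional system that is pure if $k=0$ and maximally mixed if $k=1$.
This operation is locally reversible. By (\ref{normal}), it raises $G(\rho)$ by
$\pi_1\kappa_A\ln d$, raises $G(\rho_1)$ by $\kappa_A\ln d$, and leaves
$G(\rho_0)$ unchanged. Hence $\mathrm{ex}(\rho')=\mathrm{ex}(\rho)$.

We let $d\to\infty$ and take an extension of $\rho'$ within $1/d$ of optimal.
In both examples below, $\mathrm{ex}(\rho)$ is bounded above uniformly in $d$.
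By (\ref{label}), each $\psi_k$ is then within $O(1)$ of optimal for its own
state, and
\begin{equation}
\mathrm{ex}(\rho')\ge v\chi_V+w\chi_W+p\chi_{BW}+q\chi_{BV}-1/d.\label{exlow}
\end{equation}
If $S(\sigma)=O(1)$, the spectral projector of $\sigma$ onto eigenvalues at
least $d^{-1/4}$ has rank at most $d^{1/4}$ and probability $1-o(1)$. We call it
the small projector of $\sigma$. If $\Pi_V,\Pi_W$ are small projectors and the
state $\omega$ on $VW$ has $\|\omega\|\le1/d$, then
\begin{equation}
\Tr\omega\Pi_V+\Tr\omega\Pi_W\le1+\Tr\omega(\Pi_V\otimes\Pi_W)\le1+d^{-1/2}.
\label{small}
\end{equation}

\emph{Split case.} Take $\pi$ uniform. In $\rho_0$, let $A$ be pure and let $B$
be maximally mixed on a $d$-dimensional subspace. Let $\rho_1$ be a pure state
whose marginal on $B$ is either equal or orthogonal to that of $\rho_0$. Thus
$\chi_B$ is $0$ or $\ln2$, as we choose. Trivial $V$ is optimal for both
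$\rho_k$, so $\mathrm{ex}(\rho)\le(w+p)\ln2+q\chi_B$.

For $\rho'$, (\ref{two}) and (\ref{noise}) show that $S(\psi_0^V)$ and
$S(\psi_1^W)$ are $O(1)$, because $v+p>w+q$ and $w+p>v+q$. Let $\Pi_V,\Pi_W$ be
their small projectors. Both $\psi_k^{VW}$ are maximally mixed of rank $d$. By
(\ref{small}), each of $\Pi_V$ and $\Pi_W$ determines $k$ with error $o(1)$. So
all four Holevo quantities in (\ref{exlow}) tend to $\ln2$. It follows that
$(v+q)\ln2\le q\chi_B$. The two choices of $\chi_B$ give $v+q\le0$ and $v\le0$.

\emph{Non-split case.} Here $v<0$ by Lemma~\ref{prod}. Suppose that
$\kappa_A=w+p>0$. Then $v+q\ge\kappa_A$ and $p,q>0$. Let $\rho_0$ be the copy
state with uniform weights and $\mu_0=\mu_1=\mu>0$, where $\mu$ is so small that
$v+\mu q$ and $w+\mu p$ are negative. By (\ref{copy}), its copying extension
$\psi_0$ is optimal. Let $\rho_1=\dyad{0,e}$, with probability
$\pi_1=\epsilon$. Its extension $\psi_1=\ket{0,e}\ket0_V\ket1_W$ is optimal, and
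is orthogonal to $\psi_0$ on $VW$. For $X=BV$ and $X=BW$ we have
$\psi_1^X\le(2/\mu)\psi_0^X$, and so
$\chi_X\le\epsilon D(\psi_1^X\|\psi_0^X)\le\epsilon\ln(2/\mu)$. Therefore
\[
\mathrm{ex}(\rho)\le(p+q)\,\epsilon\ln(2/\mu).
\]

For the near-optimal extension of $\rho'$, both $S(\psi_0^V)$ and $S(\psi_0^W)$
are $O(1)$, because $x>0$. By (\ref{small}), one of their small projectors has
probability at most $\frac12+o(1)$ in $\psi_1$. The corresponding Holevo
quantity is at least $h(\epsilon/2)-\epsilon\ln2-o(1)$. Using
$\chi_{BV}\ge\chi_V$ and $\chi_{BW}\ge\chi_W$ in (\ref{exlow}), we obtain
\[
\kappa_A\big[h(\epsilon/2)-\epsilon\ln2\big]\le(p+q)\,\epsilon\ln(2/\mu).
\]
This is false for small $\epsilon$.\footnote{Comparisons of
$\epsilon\ln(1/\epsilon)$ with $\epsilon$ are used for quantum capacities in
\cite{Sid}.}
\end{proof}

When $x=0$, the inequality $\kappa_A\le x/2=0$ is automatic. We prove $v\le0$
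for that case in Section IV.

\subsection{The coefficient of the mutual information}

\begin{lemma}\label{thresh}
Let $E_\alpha$ be monotone. If $\alpha$ is split, then $t\ge v$. If $v<0$, then
$t\ge\kappa_A$.
\end{lemma}
\begin{proof}
For split $\alpha$, take the erasure state with $\pi$ uniform and
$\lambda_0=\lambda_1\in(\lambda_c,1)$. The purifying extension is optimal, so
\[
E_\alpha=(t-v)I_{A:B}+(v+p-w-q)S_B .
\]
This formula also holds for the pure state obtained by giving the purifying
system to $A$. That state has the same $S_B$ and strictly larger $I_{A:B}$.
Hence $t\ge v$.

For $v<0$, take
\begin{equation}
\rho_\delta=\tfrac12\sum_z\dyad{a_z}_A\otimes\dyad z_B,\qquad
\braket{a_0}{a_1}=\delta .\label{cq}
\end{equation}
Call the label $Z$. By (\ref{label}),
\[
g\ge x\ln2+|v|S_{Z|V}+|w|S_{Z|W}-pS_{Z|AV}-qS_{Z|AW}.
\]
For small $\delta$ this is at least $x\ln2$, by Lemma~\ref{near}, and the
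copying extension gives equality. Since $I_{A:B}=S_A$, we find that
$E_\alpha(\rho_\delta)$ is a constant plus $(t-\kappa_A)S_A$. Passing from
$\delta=0$ to $\delta>0$ is a local operation that lowers $S_A$. Hence
$t\ge\kappa_A$.
\end{proof}

This gives $t\ge t_0$ once $v\le0$ and $\kappa_A\le0$ are known. Indeed, $v<0$
in the non-split case, and also in the split case when $q>0$.

\section{A closer look at the balanced formulas}

By Lemma~\ref{prod}, it remains to exclude split $\alpha$ with $x=0$, $p\ge0$
and $v>0$. Put $b=-\kappa_B$ and $c=-\kappa_A$. Then $b\ge c>0$ and $q=-v-c<0$,
and (\ref{normal}) reads
\begin{equation}
E_\alpha=\inf\big(pI_{A:B|V}+bI_{B:V}+cI_{A:W}\big)+tI_{A:B},\qquad b>p .
\label{bal}
\end{equation}
We show that this is not monotone for any $t$. Entanglement between $V$ and $W$
now costs nothing, so the argument of Lemma~\ref{unbal} is not available. We
use second-order expansions instead. We will repeatedly use
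$\|\sqrt\sigma-\sqrt{\sigma'}\|_2^2\le D(\sigma\|\sigma')$.

\subsection{The case $p>0$}

Let $B$ be a uniform classical bit $Z$. For such states, (\ref{label}) and
(\ref{noise}) give
\[
E_\alpha=\text{const}-(t+c)S_{Z|A}+\inf\Lambda,\qquad
\Lambda=cI_{A:W|Z}+v\chi_V+w\chi_W-pS_{Z|AV}+|q|S_{Z|AW}.
\]
Consider first $\rho_\delta$ from (\ref{cq}), for which
$S_{Z|A}=\frac12\delta^2+o(\delta^2)$. We use the trivial extension if $w\le0$,
and take $\phi_0,\phi_1$ to be two Bell states if $w>0$. This gives
\begin{equation}
\inf\Lambda\le\begin{cases}w\ln2-pS_{Z|A}&w\le0,\\
(|q|-p)S_{Z|A}&w>0.\end{cases}\label{up}
\end{equation}

Fix a small $\theta>0$, and define states on a qubit $A'$ by
$\tau_0=\frac12\mathrm{diag}(1+\theta,1-\theta)$ and
$\tau_1=\frac12\mathrm{diag}(1-\theta,1+\theta)$. Their canonical purifications
have overlap $\sqrt{1-\theta^2}$. Hence a channel on $A$ maps $\dyad{a_z}$ to
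$\dyad{a_z'}\otimes\tau_z$, where
$\braket{a_0'}{a_1'}=\delta/\sqrt{1-\theta^2}$. Call the resulting state
$\rho'_\delta$. By Lemma~\ref{near}, it has
$S_{Z|A}=\frac12\delta^2(1+O(\theta^2)+o(1))$. Here $o(1)$ refers to
$\delta\to0$ at fixed $\theta$.

Suppose that $E_\alpha$ is monotone, and take an extension of $\rho'_\delta$
within $\delta^3$ of optimal. Given $z$, it has the form
$\ket{a'_z}\ket{\phi_z}_{A'VW}$. Monotonicity and (\ref{up}) give
$\Lambda\le\min\{w,0\}\ln2+O(\delta^2)$. Also
$S_{Z|AV}\le S_{Z|A}=O(\delta^2)$. It follows that $\chi_V$ and $I_{A':W|Z}$ are
$O(\delta^2)$, and that $\chi_W=O(\delta^2)$ if $w>0$. In particular,
\begin{equation}
\Big\|\sqrt{\phi_0^V}-\sqrt{\phi_1^V}\Big\|_2\to0,\qquad
\Big\|\sqrt{\phi_z^{A'W}}-\sqrt{\tau_z\otimes\phi_z^W}\Big\|_2\to0.\label{close}
\end{equation}

We claim that
\begin{equation}
F:=F(\phi_0^{A'V},\phi_1^{A'V})\le\sqrt{(1+\theta)/2}+o(1).\label{fid}
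\end{equation}
With the convention $0^{is}=1$, all $\mu,\nu\ge0$ and real $s$ satisfy
$\sqrt\mu\,|\mu^{is}-\nu^{is}|\le4(1+|s|)|\sqrt\mu-\sqrt\nu|$. To see this, treat
$\nu\le\mu/4$ and $\nu>\mu/4$ separately. Expanding in eigenbases, any
purification $\phi$ of $\sigma$ therefore satisfies
\[
\|(\sigma^{is}-\sigma'^{\,is})\ket\phi\|\le4(1+|s|)\|\sqrt\sigma-\sqrt{\sigma'}\|_2 .
\]
The Schmidt decomposition gives
$(\phi_z^V)^{-is}\ket{\phi_z}=(\phi_z^{A'W})^{-is}\ket{\phi_z}$. So by
(\ref{close}), for fixed $s$ and both values of $z$,
\begin{equation}
(\phi_0^V)^{-is}\ket{\phi_z}=\tau_z^{-is}\otimes(\phi_z^W)^{-is}\ket{\phi_z}+o(1).
\label{flow}
\end{equation}
Choose $s$ with $s\ln\frac{1+\theta}{1-\theta}=\frac\pi2$, so that
$M=\tau_0^{is}\tau_1^{-is}=\mathrm{diag}(i,-i)$. By Uhlmann's theorem, some
unitary $U$ on $W$ has $\mel{\phi_0}{U}{\phi_1}=F$. It commutes with
$(\phi_0^V)^{is}$, so (\ref{flow}) gives
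\[
\mel{\phi_0}{M\otimes U'}{\phi_1}=F+o(1),\qquad
U'=(\phi_0^W)^{is}U(\phi_1^W)^{-is}.
\]
By (\ref{close}), the unit vectors $U\ket{\phi_1}$ and $M\otimes U'\ket{\phi_1}$
have overlap at most $|\Tr\tau_1M|+o(1)=\theta+o(1)$ in modulus. Pairing their
sum with $\phi_0$ gives $2F\le\sqrt{2+2\theta}+o(1)$, which is (\ref{fid}).

Lemma~\ref{near} now gives
$S_{Z|AV}\le\frac12\delta^2(2^{-1/2}+O(\theta)+o(1))$. If $w>0$, then
$\chi_W\to0$ and (\ref{close}) imply
$\|(\phi_0^{A'W})^{1/2}-(\phi_1^{A'W})^{1/2}\|_2=O(\theta)+o(1)$. In that case
the lemma also gives $S_{Z|AW}\ge\frac12\delta^2(1-O(\theta^2)-o(1))$. Comparing
with (\ref{up}), we get for either sign of $w$
\[
E_\alpha(\rho'_\delta)-E_\alpha(\rho_\delta)\ge
\tfrac12\delta^2\big[p(1-2^{-1/2})-O(\theta)-o(1)\big].
\]
This is positive if we take first $\theta$ and then $\delta$ small, a
contradiction.

\subsection{The case $p=0$}

Let $N=\inf(bI_{B:V}+cI_{A:W})$. We compute $N$ to second order near a product
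state and then apply L\"owner's theorem. The link between monotone second-order
forms and operator monotone functions is due to Petz \cite{Petz}.

Let $A=\mathbb C\ket0\oplus\mathbb C^n$. Fix a matrix $Y>1$ on $\mathbb C^n$ and
a vector $k\in\mathbb C^n$. Put $r=1/(1+\Tr Y)$ and
\[
\rho_A=r(1\oplus Y),\qquad
\rho_\pm=\rho_A\pm r\delta\big(\ketbra{k}{0}+\ketbra{0}{k}\big),\qquad
\rho=\tfrac12\sum_\pm\rho_\pm\otimes\dyad{\pm}_B .
\]

\begin{lemma}\label{second}
As $\delta\to0$,
\[
I_{A:B}=r\delta^2\mel{k}{\ell(Y)}{k}+o(\delta^2),\qquad
N=r\delta^2\mel{k}{\ell(Y)\varphi(Y)}{k}+o(\delta^2),
\]
where
\[
\ell(y)=\frac{\ln y}{y-1},\qquad \varphi(y)=\frac{bc(y-1)^2}{b(y+1)^2+4cy}.
\]
\end{lemma}
\begin{proof}
Choose an eigenbasis $\ket j$ of $Y$ such that the components $k_j$ are
non-negative, and the eigenvalues $y_j$ with $k_j\neq0$ are distinct. Sums run
over these $j$. The first formula follows from (\ref{bkm}).

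\emph{Upper bound.} For real $m_j$, let $\omega_0=\dyad u$, where
$\ket u\propto\ket0+\delta\sum m_j\ket j$ and $\mel{u}{\rho_+^{-1}}{u}=1$. Then
$\omega_1=\rho_+-\omega_0$ is positive semidefinite of rank $n$. Let
$\Sigma=1\oplus(-1)$ on $A$, so that $\Sigma\rho_+\Sigma=\rho_-$. With
$\ket{\omega_i}$ a purification of $\omega_i$ on $AV_2$, use $V=V_1V_2$ and
\[
\ket{\psi_+}=\sum_{i=0,1}\ket i_W\ket i_{V_1}\ket{\omega_i},\qquad
\ket{\psi_-}=\sum_{i=0,1}\ket{1-i}_W\ket i_{V_1}\Sigma\ket{\omega_i}.
\]
These are orthogonal on $V_1W$ and have the same marginal on $V$. Put
$\zeta=\omega_0+\Sigma\omega_1\Sigma$. The marginal of the extension on $AW$ is
$\frac12(\zeta\oplus\Sigma\zeta\Sigma)$. Extending $S=-\Tr\omega\ln\omega$ to
unnormalized operators, we get
\[
I_{A:W}=D(\zeta\|\rho_A),\qquad I_{B:V}=S(\omega_0)+S(\omega_1)-S(\zeta).
\]
To first order, $\mel{j}{\zeta}{0}=r\delta X_j$ with $X_j=2m_j-k_j$. As in
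Lemma~\ref{near}, $I_{B:V}$ is the relative entropy of a Gram matrix to its
block-diagonal part. The support of $\Sigma\omega_1\Sigma$ is spanned to first
order by the vectors $\ket j-\delta y_j^{-1}(k_j-m_j)\ket0$. So the Gram matrix
has diagonal blocks $r$ and $rY$ at zeroth order, and off-diagonal entries
$r\delta\sqrt{y_j}\,[m_j-(k_j-m_j)/y_j]$ at first order. By (\ref{bkm}),
\[
cI_{A:W}+bI_{B:V}=r\delta^2\sum_j\ell(y_j)
\Big[cX_j^2+\frac b{4y_j}\big((y_j+1)X_j+(y_j-1)k_j\big)^2\Big]+o(\delta^2).
\]
The minimum of the bracket over $X_j$ is $\varphi(y_j)k_j^2$.

\emph{Lower bound.} Take extensions with $I_{A:W}$ and $I_{B:V}$ of order
$\delta^2$; their dimensions may depend on $\delta$. Pad $V$ and $W$ so that
$AW$ and $BV$ have equal dimension, and let $\tau=\psi^{AW}$. Transposition in
Schmidt bases identifies operators on $BV$ with operators on $AW$. It sends
$\psi^{BV}$ to $\tau$, and the expectation of $a\otimes Z$ becomes
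$\Tr\sqrt\tau a\sqrt\tau Z$.

Let $P=\rho_A\otimes\psi^W$. Let $Q$ and $Z$ be the images of
$\rho_B\otimes\psi^V$ and of the observable $\pm1$ on $B$. Then
$I_{A:W}=D(\tau\|P)$ and $I_{B:V}=D(\tau\|Q)$. So the Hermitian operators
$\xi_1=\sqrt\tau-\sqrt P$ and $\xi_2=\sqrt\tau-\sqrt Q$ have Hilbert--Schmidt
norm $O(\delta)$.

Fix $j$, and put $y=y_j$ and $a=\ketbra{j}{0}\otimes1_W$. We have
$\sqrt Pa=\sqrt y\,a\sqrt P$ and $[Q,Z]=0$. Hence
$\Tr\sqrt Pa\sqrt QZ=\sqrt y\,\Tr\sqrt Qa\sqrt PZ$. Expanding in $\xi_1,\xi_2$
and using $\Tr\sqrt\tau a\sqrt\tau Z=r\delta k_j$ gives
\begin{gather}
(\sqrt y-1)r\delta k_j=\Tr\xi_1T_1+\Tr\xi_2T_2+O(\delta^2),\label{signal}\\
T_1=\sqrt y\,Z\sqrt\tau a-a\sqrt\tau Z,\qquad
T_2=\sqrt y\,a\sqrt\tau Z-Z\sqrt\tau a.\nonumber
\end{gather}
Since $\|a\sqrt\tau\|_2^2=r$ and $\|\sqrt\tau a\|_2^2=ry$, we have
$\|T_1\|_2\le n_1:=\sqrt r(y+1)$ and $\|T_2\|_2\le n_2:=2\sqrt{ry}$. Set
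$\beta_{ij}=|\Tr\xi_iT_i|/n_i$.

Let $(\tau_m,\ket m)$ and $(P_l,\ket l)$ be the eigenpairs of $\tau$ and $P$.
Then
\[
D(\tau\|P)=\sum_{m,l}|\braket{m}{l}|^2
\Big(\tau_m\ln\frac{\tau_m}{P_l}-\tau_m+P_l\Big).
\]
Every term is non-negative. It equals $K(\tau_m/P_l)\,|\mel{m}{\xi_1}{l}|^2$,
where $K(y)=(y\ln y-y+1)/(\sqrt y-1)^2$. For a fixed small $\epsilon$, let
$\Pi_y$ be the projection on operators that keeps the entries $(m,l)$ with
$|\tau_m/P_l-y|<\epsilon$. The windows around the numbers $y_j^{\pm1}$ are
disjoint.

Up to $O(\delta)$ in Hilbert--Schmidt norm, $T_1=M\sqrt P$, where $M=yZa-aZ$
satisfies $\sqrt\tau M=\sqrt y\,M\sqrt P+O(\delta)$. Outside the window around
$y$ we have $\sqrt{P_l}\le C_\epsilon|\sqrt{\tau_m}-\sqrt{yP_l}|$. Hence
$T_1=\Pi_yT_1+O(\delta)$. The same argument gives
$T_1^\dagger=\Pi_{1/y}T_1^\dagger+O(\delta)$. Because $\xi_1$ is Hermitian, both
$\|\Pi_y\xi_1\|_2$ and $\|\Pi_{1/y}\xi_1\|_2$ are then at least
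$\beta_{1j}-O(\delta^2)$. Letting $\delta\to0$ and then $\epsilon\to0$, we obtain
\[
I_{A:W}\ge\sum_j\frac{(y_j-1)\ln y_j}{(\sqrt{y_j}-1)^2}\,\beta_{1j}^2-o(\delta^2),
\]
where the coefficient is $K(y_j)+K(1/y_j)$. Repeating this with $Q$, $T_2$ and
$M=\sqrt y(aZ-Za)$ gives the same bound on $I_{B:V}$ in terms of $\beta_{2j}$.
Finally, (\ref{signal}) and the Cauchy--Schwarz inequality give
\[
c\beta_{1j}^2+b\beta_{2j}^2\ge
\frac{(\sqrt{y_j}-1)^2\,r\delta^2k_j^2}{(y_j+1)^2/c+4y_j/b}-o(\delta^2).
\]
Together these match the upper bound.
\end{proof}

Suppose that $N+tI_{A:B}$ is monotone, and put $f=\ell\cdot(t+\varphi)$. Let
$\Pi$ be a projector on $\mathbb C^n$ with $\Pi k=k$. Pinching $A$ by
$\dyad0+\Pi$ and its complement pinches $Y$, and leaves $r$ and $k$ unchanged.
By Lemma~\ref{second},
\[
\mel{k}{f(\Pi Y\Pi)}{k}\le\mel{k}{f(Y)}{k},
\]
where $\Pi Y\Pi$ is regarded as an operator on the range of $\Pi$.

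We use three standard facts \cite[Ch.~V]{Bha}. First, this inequality for all
$Y>1$, $\Pi$ and $k$ is equivalent to operator convexity of $f$ on $(1,\infty)$.
Second, operator convexity makes $(f(y)-f(2))/(y-2)$ operator monotone. Third,
by L\"owner's theorem, an operator monotone function continues analytically to
the upper half-plane with non-negative imaginary part.

At $y=-s+i0$, with $s>0$ and $-s$ not a pole of $\varphi$, that imaginary part
is
\[
\frac{\pi}{(1+s)(2+s)}\Big[t+\frac{bc(1+s)^2}{b(1-s)^2-4cs}\Big].
\]
The last denominator is positive at $s=0$ and negative at $s=1$. So the bracket
is unbounded below, whatever the value of $t$. This contradiction completes the
proof of Theorem~\ref{mono}.

\section{Additivity}

\subsection{The classification}

\begin{theorem}\label{add}
Under (\ref{order}), $E_\alpha$ is additive if and only if $\alpha$ is trivial,
or $x=0$ and $v\le0$.
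\end{theorem}

Only $G$ matters here. It is subadditive, because extensions can be tensored.
For trivial $\alpha$ it is additive by Lemma~\ref{triv}. For $x=0$ and $v\le0$
we use the argument of \cite{CLS,LS}. Given an extension of
$\rho_{A_1B_1}\otimes\rho_{A_2B_2}$, extend the first factor by $VA_2$ and the
second by $VB_1$. The joint value of $g$ exceeds the sum of the two individual
values by
\[
-vI_{A_2:B_1|V}-wI_{A_1:B_2|A_2B_1V}\ge0 .
\]

Conversely, let $G$ be additive and $\alpha$ nontrivial. By (\ref{noise}),
Lemma~\ref{prod} applies. This leaves three cases to exclude.

The first is split $\alpha$ with $x=0$ and $v>0$. Take $n$ copies of the erasure
state with $\pi$ uniform and $\lambda_0=\lambda_1=\lambda\in(\lambda_c,1)$. Start
from the purifying extension, which is optimal on each copy, and write the
parity of $z_1,\dots,z_n$ into $W$. This leaves $S_V$ unchanged. It raises $S_W$
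by $\ln2$, raises $S_{AW}=S_{BV}$ by $(1-\lambda^n)\ln2$, and raises
$S_{BW}=S_{AV}$ by $(1-\bar\lambda^n)\ln2$. The change in $g$ tends to
$(w+q+p)\ln2=-v\ln2<0$, so $G$ is not additive.

The other two cases have $x>0$. For them we use two observations.

\subsection{Competing optimal extensions}

The first observation is that a concave corner of $G$ rules out additivity. It
is a variant of the convexity argument of Chen and Winter \cite{ChW}.

\begin{lemma}\label{corner}
Fix $u_0,u_1$. Let $g_1(\pi)$ and $g_2(\pi)$ be the values of $g$ on two of the
trivial, purifying and copying extensions. Suppose that both are optimal at some
$\pi$ with $0<\pi_0<1$, and that their derivatives there differ. Then
$G(\rho^{\otimes n})\le nG(\rho)-\Omega(\sqrt n)$.
\end{lemma}
\begin{proof}
Let $T$ be the empirical distribution of $z_1,\dots,z_n$. Extend
$\rho^{\otimes n}$ by writing $T$ into both $V$ and $W$, and using on every copy
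the extension with the smaller value $g_i(T)$. Each of the four entropies in $g$
is the entropy of $T$, which is $O(\ln n)$, plus its average given $T$.

In these extensions $V$ or $W$ holds each $z_i$. So given $T$, each of the four
entropies is that of a uniform mixture $\omega$ of products
$\bigotimes_i\sigma_{z_i}$ over the type class. Put
$\sigma_T=\sum_zT_z\sigma_z$. The state $\omega$ has marginals $\sigma_T$, and
$\omega\le(n+1)\sigma_T^{\otimes n}$. Hence
\[
0\le nS(\sigma_T)-S(\omega)=D(\omega\|\sigma_T^{\otimes n})\le\ln(n+1).
\]
It follows that $G(\rho^{\otimes n})\le n\,\mathbb E\min_ig_i(T)+O(\ln n)$. The
$g_i$ are bounded, and smooth near $\pi$. Therefore
\[
\mathbb E\min_ig_i(T)=G(\rho)-\tfrac12|g_1'-g_2'|\,\mathbb E|T_0-\pi_0|+O(1/n),
\]
and $\mathbb E|T_0-\pi_0|=\Omega(n^{-1/2})$.
\end{proof}

For the second observation, call a function on $\mathbb R_+^2$
\emph{admissible} if it is non-negative, concave, and homogeneous of degree one.
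Such a function is superadditive, hence non-decreasing, and so
\begin{equation}
(\min_z\lambda_z)f(\pi)\le f(\lambda\pi)\le(\max_z\lambda_z)f(\pi).\label{adm}
\end{equation}
This will give error bounds that are independent of the extension.

\subsection{Split formulas with $x>0$}

Take the erasure state with $\pi$ uniform, $\lambda_0=\lambda_*+\delta$ and
$\lambda_1=\lambda_*-\delta$. By (\ref{eras}), the purifying value of $g$ minus
the trivial value is
\[
\cV[H]-\cW[H]=(v-w)H(\pi)+(p-q)\big[H(\bar\lambda\pi)-H(\lambda\pi)\big].
\]
By the implicit function theorem, this vanishes for some
$\lambda_*=\lambda_c+O(\delta)$, which we fix. Its derivative in $\pi$ along
$(1,-1)$ is $4\delta(p-q)(1-\ln2)+O(\delta^3)$, which is nonzero for small
$\delta>0$. By Lemma~\ref{corner}, it suffices to prove that these two extensions
are optimal.

Every extension of this state satisfies
\begin{equation}
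I_{V:W}\ge\tfrac13\min\{S_V,S_W\}.\label{rigid}
\end{equation}
To see this, write $\psi^{VW}=\Pi/2$ with $\Pi$ a projector of rank two. Let
$a=\|\psi^V\|$, and suppose by symmetry that $a\ge\|\psi^W\|$. The two largest
eigenvalues of $\psi^V\otimes\psi^W$ sum to at most $a$. Measuring $\Pi$ thus
gives $I_{V:W}\ge-\ln a\ge1-a$. Next, split $\Tr_V$ into the top eigenvector of
$\psi^V$ and its complement. This gives $\|\psi^W\|\le\frac12+(1-a)$, and so
$S_W\ge\ln2-2(1-a)$. Hence $I_{V:W}=S_V+S_W-\ln2\ge S_V-2I_{V:W}$, which proves
(\ref{rigid}).

Now consider an extension with $S_V\le S_W$. The functions $S_V$ and
$J=S_V+H-S_W$ are admissible, by concavity of the conditional entropy and the
Araki--Lieb inequality. Also $J\le2S_V$. By (\ref{adm}), both $\cV[f]$ and
$\cW[f]$ equal $(x/2+O(\delta))f(\pi)$ for admissible $f$. So $g$ exceeds its
trivial value by
\[
\cV[S_V]+\cW[S_V]-\cW[J]=\tfrac x2I_{V:W}+O(\delta)S_V .
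\]
By (\ref{rigid}), this is non-negative for small $\delta$. If $S_W\le S_V$, the
same argument compares $g$ with its purifying value.

This case contains $E_P$, which therefore fails to be additive on tensor powers
of a two-qutrit state of rank two.

\subsection{Non-split formulas with $x>0$}

Here $v<0$ and $v+q\ge x/2>0$, so $\mu_c=-v/q$ lies in $(0,1)$. Put
\[
w'=w+\mu_cp=-(v-w)+\mu_c(p-q).
\]
Since $p-q\le v-w$, we have $w'\le0$, with equality only if $v=w$ and $p=q$. Take
the copy state with
\[
\pi=\Big(\frac{1+\delta}2,\frac{1-\delta}2\Big),\qquad
\mu_z=\frac{\mu_c\,h(\pi_0)}{2\pi_z\ln2}.
\]
Then $\mu\pi$ has equal components and $\cV'[H]=0$. By (\ref{copy}), the copying
and trivial extensions tie. At fixed $\mu$, the derivative of $\cV'[H]$ along
$(1,-1)$ is $2|v|\delta(1-\ln2)+O(\delta^3)$, which is nonzero for small
$\delta>0$. It remains to prove that these two extensions are optimal. For
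admissible $f$, (\ref{adm}) gives
\begin{equation}
\cV'[f]=O(\delta)f(\pi),\qquad \cW'[f]=(w'+O(\delta))f(\pi).\label{pert}
\end{equation}

We first show that $\cV'[\tilde\chi]\ge0$ whenever $\tilde\chi$ is the Holevo
function of two pure states. Let their squared overlap be $1-y$. Put
$\eta(y)=h\big((1-\sqrt{1-y})/2\big)$ and $k=1-\delta^2$. Then
\[
\cV'[\tilde\chi]=|v|\big[\eta(k)\eta(y)/\eta(1)-\eta(ky)\big].
\]
This is non-negative if $y\eta'(y)/\eta(y)$ decreases in $y$. Substituting
$y=\cosh^{-2}s$ gives $\eta=\ln(2\cosh s)-s\tanh s$ and $y\eta'=s/\sinh2s$. Both
vanish as $s\to\infty$. The $s$-derivative of the second, divided by that of the
first, is
\[
\frac{\cosh2s-(\sinh2s)/2s}{\cosh2s-1}.
\]
This increases with $s$, because the ratios $2n/(2n+1)$ of the Taylor
coefficients increase with $n$. Now $y\eta'/\eta$ is the average of this function
over $[s,\infty)$ with the positive weight $-d\eta/ds$. So it increases with $s$
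and decreases with $y$, as required.

For general $\phi_z^V$, take purifications
$\sum_m\sqrt{\nu_{zm}}\ket{e_{zm}}_V\ket m_K$, with the eigenvalues $\nu_{zm}$ in
decreasing order. Let $\tilde\chi$ be their Holevo function. The function
$f=\tilde\chi-\chi_V=S_{K|V}+\bar S$ is admissible, and $f\le2\bar S+\chi_K$. Put
$\epsilon=\max_z(1-\nu_{z1})$. Both states on $K$ dominate
$(1-\epsilon)\dyad1$, so $\chi_K(\pi)\le\epsilon\ln2$ by convexity. Also
$\epsilon\le\max_zS(\phi_z^V)\le3\bar S(\pi)$ for $\delta\le\frac13$. Hence
$f(\pi)\le5\bar S(\pi)$, and (\ref{pert}) gives
\[
\cV'[\chi_V]=\cV'[\tilde\chi]-\cV'[f]\ge-O(\delta)\bar S(\pi).
\]

If $w'=0$, then $\cW'=\cV'$, so the same bound holds for $\cW'[\chi_W]$, and
$\cW'[H]=0$. If $w'<0$, we apply (\ref{pert}) to $H-\chi_W$. This is the
conditional entropy of $z$ given $W$, so it is admissible, and we get
$\cW'[\chi_W]\ge\cW'[H]$. In both cases (\ref{copy}) is at least
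$\cW'[H]+(x-O(\delta))\bar S(\pi)$. For small $\delta$ this is at least the
trivial value $\cW'[H]$. Lemma~\ref{corner} completes the proof of
Theorem~\ref{add}.

\subsection{The additive correlation measures}

\begin{corollary}
Up to positive scaling and exchange of the parties, the finite, monotone and
additive functions of the form (\ref{def}) are exactly the non-negative
multiples of $I_{A:B}$ and the functions
\begin{align*}
&\inf\big(I_{A:B|V}+bI_{B:V}+cI_{A:W}\big)+tI_{A:B},&&0<c\le b\le1,\\
&\inf\big(I_{A:B|V}+bI_{B:V}+cI_{A:V}\big)+tI_{A:B},&&0\le c\le b,\quad b+c<1,
\end{align*}
with $t\ge-\min\{c,1-b\}$.
\end{corollary}
\begin{proof}
By the two theorems, the nontrivial examples are those in case 2 of
Theorem~\ref{mono} with $x=0$. Put $b=-\kappa_B$ and $c=-\kappa_A$. If $\alpha$
is split, scale it so that $p=1$, which gives the first family. Otherwise scale
it so that $w=-1$, which gives the second. In both cases
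$t_0=-\min\{c,1-b\}$.
\end{proof}

In the first family, $b=c=1$ and $t=0$ give $2E_Q$, while $b=c=-t=\frac12$ gives
$E_R$. In the second, $b=c=t=0$ gives the squashed entanglement, in the
normalization of \cite{LS}.

\section{Conclusion}

We have determined which functions of the form (\ref{def}) are monotone and
which are additive. In both cases the known rearrangement arguments account for
every nontrivial example. The non-additivity of $E_P$ is one instance of a
general rule: every nontrivial unbalanced formula is non-additive. The theorems
also show that every additive formula becomes a correlation measure after adding
a suitable combination of $S_A$, $S_B$ and $S_{AB}$.

Our counterexamples to monotonicity use single copies, so they do not decide
which regularized formulas are monotone. We have also considered only two
parties and one auxiliary system. It remains open whether the multipartite cones
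of \cite{DLS,LSSS} are complete in the same sense.

\begin{thebibliography}{99}
\bibitem{THLD} B.~M. Terhal, M.~Horodecki, D.~W. Leung and D.~P. DiVincenzo,
``The entanglement of purification,'' \emph{J. Math. Phys.} 43, 4286 (2002).
\bibitem{CW} M.~Christandl and A.~Winter, ``Squashed entanglement: an additive
entanglement measure,'' \emph{J. Math. Phys.} 45, 829 (2004).
\bibitem{AS} M.~A. Alhejji and G.~Smith, ``Monotonicity under local operations:
linear entropic formulas,'' arXiv:1811.08000.
\bibitem{LS} J.~Levin and G.~Smith, ``Optimized measures of bipartite quantum
correlation,'' arXiv:1906.10150.
\bibitem{DLS} O.~DeWolfe, J.~Levin and G.~Smith, ``Multipartite optimized
correlation measures and holography,'' arXiv:2007.11587.
\bibitem{CLS} A.~Cross, K.~Li and G.~Smith, ``Uniform additivity in classical
and quantum information,'' \emph{Phys. Rev. Lett.} 118, 040501 (2017).
\bibitem{LSSS} J.~Levin, A.~Shlosberg, V.~Siddhu and G.~Smith, ``Uniform
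additivity of tripartite optimized correlation measures,'' arXiv:2412.18586.
\bibitem{ChW} J.~Chen and A.~Winter, ``Non-additivity of the entanglement of
purification (beyond reasonable doubt),'' arXiv:1206.1307.
\bibitem{KN} Z.~Baghali Khanian and A.-R. Negari, ``Entanglement of purification
for Werner states: canonical purification and nonadditivity,'' arXiv:2610.03630.
\bibitem{KG} A.~Krohn-Grimberghe, ``The entanglement of purification is not
additive,'' arXiv:2609.29539.
\bibitem{Fil} S.~N. Filippov, ``Capacity of trace decreasing quantum operations
and superadditivity of coherent information for a generalized erasure channel,''
\emph{J. Phys. A} 54, 255301 (2021).
\bibitem{Sid} V.~Siddhu, ``Entropic singularities give rise to quantum
transmission,'' \emph{Nat. Commun.} 12, 5750 (2021).
\bibitem{Petz} D.~Petz, ``Monotone metrics on matrix spaces,'' \emph{Linear
Algebra Appl.} 244, 81 (1996).
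\bibitem{Bha} R.~Bhatia, \emph{Matrix Analysis}. Springer, 1997.
\end{thebibliography}
\end{document}
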